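\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Harnack inequality via a logarithmic estimate]{On the Harnack inequality for linearized Monge--Amp\`ere equations with unbounded lower order terms via a logarithmic estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65, 35J70, 35J96}
\keywords{Harnack inequality, linearized Monge--Amp\`ere equation, sliding paraboloids, area formula, logarithmic estimate}

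\begin{document}

\begin{abstract}
We give a short proof of Le's Harnack inequality for equations of linearized Monge--Amp\`ere type with unbounded lower order terms. One application of the area formula, integrated over the openings of the sliding paraboloids, bounds the logarithm of a positive supersolution in $L^1$. No barrier, convex envelope or covering lemma is used. The proof also reaches the endpoint exponent for the drift. The hypothesis on the drift involves the shape of the section; this dependence is implicit in the original proof, and we show that it cannot be removed.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is the Harnack inequality of Le \cite[Theorem 1.1]{Le} for degenerate and singular elliptic equations with unbounded lower order terms. It contains the theorem of Krylov and Safonov \cite{KS} on uniformly elliptic equations and the theorem of Caffarelli and Guti\'errez \cite{CG} on the linearized Monge--Amp\`ere equation. We derive it from a single integral inequality whose proof takes about a page.

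Let us first recall the usual scheme. For a nonnegative supersolution one proves three estimates. The \emph{measure estimate} says that smallness at one point implies boundedness on a small but definite fraction of a ball. The \emph{doubling estimate} carries a lower bound from a ball to a larger one. A covering lemma combines these two into the \emph{power decay estimate} for the distribution function, and the Harnack inequality is deduced from that.

\subsection{On measure and doubling estimates}
Cabr\'e \cite{Cab} and Savin \cite{Sa} obtained the measure estimate by sliding test functions from below and applying the area formula on the contact set. In the Monge--Amp\`ere setting the test functions are built from a convex potential $u$, and balls are replaced by sections of $u$. The doubling estimate is then the delicate step, because $D^2u$ has no uniform bound. In \cite{CG} and \cite{Le}, the barrier or the sliding paraboloid is corrected by the solution of an auxiliary Monge--Amp\`ere equation, with right hand side concentrated where $D^2u$ is large. Maldonado \cite{Mal} treated a different class of lower order terms by using the variational structure. Rakshit and Wu \cite{RW} recently gave a proof by Moser iteration for equations without drift, with constants that depend on derivatives of $\det D^2u$.

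\subsection{On covering arguments}
The work closest to ours in method is that of Mooney \cite{Mo}, who removed the covering argument for uniformly elliptic equations by comparing contact sets of different openings. He slides paraboloids tangent to successive envelopes of the supersolution and argues by induction; for the weak Harnack inequality he also uses a radial barrier and a dichotomy near the boundary. Sen \cite{Sen} gave a parabolic counterpart. Estimates of logarithmic type for non-uniformly elliptic equations appear in \cite{Bo,KL}.

\subsection{Harnack inequality via a logarithmic estimate}
The contact points of a supersolution $v$ with paraboloids of opening $a$ are governed by the map $Du+a^{-1}Dv$. The measure estimate comes from bounding its Jacobian by a constant. We instead compare this map with $Du$. Let $\Theta$ be the pointwise size of $v$, $Dv$ and the negative part of $D^2v$ relative to $D^2u$. On the contact set $\Theta\leq Ka$, and the Jacobian exceeds that of $Du$ by at most a multiple of $\Theta/a$. The leading terms in the area formula therefore cancel. For a cut-off $\eta$ and in the absence of lower order terms, what remains is
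\[
\int_{\{\Theta>Ka\}}\eta(Du)\,dx\leq \frac Ca\int_{\{\Theta\leq Ka\}}\Theta\,dx .
\]
Integration against $da/a$ bounds $\log v$ in $L^1$. This is a non-divergence analogue of Moser's logarithmic estimate \cite{Mos}. We are not aware of an earlier use of this cancellation.

By Chebyshev's inequality, $v$ is then comparable to its infimum on as large a fraction of a section as we please. The doubling estimate follows at once, and power decay is not needed. The passage from such a growth lemma to the Harnack inequality is classical; it goes back to Landis \cite{La} and to \cite{KS}, see also the survey \cite{DMV}. We carry it out in full.

\subsection{Statement of the main result}
Let $\Omega\subset\R^n$ be open, bounded and convex. Throughout, $u\in C^2(\Omega)$ is strictly convex, $A=(a^{ij})$ is a measurable symmetric matrix, and
\begin{equation}\label{structure}
\lambda\leq\det D^2u\leq\Lambda,\qquad \tl U\leq A\leq\tL U,\qquad\text{where } U=(\det D^2u)(D^2u)^{-1},
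\end{equation}
for positive constants $\lambda,\Lambda,\tl,\tL$. Sections $S_u(x,t)$ are defined in Definition \ref{secdef}. Let $\alpha_*\in(0,1]$ be the exponent in Caffarelli's $C^{1,\alpha_*}$ estimate, recalled in Theorem \ref{geom}. We fix
\[
p\geq\frac{n(1+\alpha_*)}{2\alpha_*}\geq n\qquad\text{and set}\qquad\gamma=\frac{\alpha_*}{1+\alpha_*}-\frac n{2p}\geq0 .
\]
The inradius of a convex set is the radius of the largest ball contained in it.

\begin{thm}[Harnack inequality]\label{main}
Assume \eqref{structure}. Let $S=S_u(x_0,2h)\subset\subset\Omega$, and let $v\in W^{2,n}_{\loc}(\Omega)$ be a nonnegative solution of
\begin{equation}\label{eq}
\tr(AD^2v)+b\cdot Dv+cv=f\quad\text{in } S,
\end{equation}
where $b\in L^p(S)$ and $c,f\in L^n(S)$. Suppose that $h_0,B>0$ satisfy
\begin{equation}\label{hyp}
\omega\, h_0^{\gamma}\|b\|_{L^p(S)}+h_0^{1/2}\|c\|_{L^n(S)}\leq B,\qquad\text{where }\omega=\frac{h^{1/(1+\alpha_*)}}{\operatorname{inradius}(S)} .
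\end{equation}
Then, for a constant $C=C(n,\lambda,\Lambda,\tl,\tL,B)>1$,
\begin{equation}\label{HI}
\sup_{S_u(x_0,h)}v\leq C^{\max\{1,(h/h_0)^{1/2}\}}\Big(\inf_{S_u(x_0,h)}v+h^{1/2}\|f\|_{L^n(S)}\Big).
\end{equation}
\end{thm}

\begin{rem}[Comparison with \cite{Le}]\label{compare}
In \cite[Theorem 1.1]{Le} one assumes $\gamma>0$ and
\begin{equation}\label{Lehyp}
h_0^\gamma\|b\|_{L^p(S)}\leq\varepsilon_5,\qquad h_0^{1/2}\|c\|_{L^n(S)}\leq\varepsilon_5
\end{equation}
for a small $\varepsilon_5(n,p,\lambda,\Lambda,\tl,\tL)$. The conclusion is \eqref{HI} with the larger exponent $\max\{1,(h/h_0)^{n/2}\}$. The factor $\omega$ does not appear in that statement. However, the proof uses, in \cite[Section 5.2]{Le}, that $S_u(x_0,h)$ contains a ball of radius $c_1h^{1/(1+\alpha_*)}$ with $c_1=c_1(n,\lambda,\Lambda)$. This is a normalization, and it gives $\omega\leq 1/c_1$. It holds, for instance, for small sections well inside a normalized one; see \eqref{inner} and compare \cite[Theorem 3.4]{Le2}. Under this normalization, Theorem \ref{main} with $B=1+1/c_1$ yields Le's theorem with $\varepsilon_5=1$. When $b=0$, no normalization is needed.
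\end{rem}

\begin{rem}[The factor $\omega$ cannot be omitted]
Without a normalization, \eqref{Lehyp} does not imply \eqref{HI} with a constant independent of $u$. Let $n=2$, $k\geq1$, $\delta>0$, and take
\[
u=\tfrac12(k^2x_1^2+k^{-2}x_2^2),\qquad A=U=\operatorname{diag}(k^{-2},k^2),\qquad b=(-\delta,0),\qquad c=f=0 .
\]
Then $\det D^2u=1$ and $v=\exp(\delta k^2x_1)$ solves \eqref{eq}. Let $x_0=0$ and $h=h_0=1$. Since $|S|=4\pi$, condition \eqref{Lehyp} holds for a small $\delta$ independent of $k$. Yet $\sup v/\inf v=\exp(2\sqrt2\,\delta k)$ on $S_u(0,1)$, which is unbounded in $k$. Here $\omega=k/2$.
\end{rem}

\begin{rem}
Theorem \ref{main} includes the endpoint $\gamma=0$, which was anticipated in \cite{Le}, and the norm of $b$ need not be small there. For $u=\frac12|x|^2$ one may take $\alpha_*=1$, and $\omega=1/2$. We then recover Safonov's Harnack inequality \cite{Saf} for drifts in $L^n$.
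\end{rem}

Constants that depend only on $n,\lambda,\Lambda,\tl,\tL$ are called \emph{universal}. The letter $C$ stands for such constants, and it may also depend on $B$ wherever $B$ is among the hypotheses. No constant depends on $p$.

Section \ref{prelim} lists the results that we quote. Apart from the area formula, these are John's lemma and three standard properties of sections; none of them concerns equation \eqref{eq}. The logarithmic estimate is proved in Section \ref{logsec} and rescaled in Section \ref{ressec}. Section \ref{harsec} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and basic definitions}
We write $B_r(x)$ for an open Euclidean ball, $|E|$ for the Lebesgue measure of $E$, and $s^+=\max\{s,0\}$.

\begin{defn}[Section]\label{secdef}
The section of $u$ with center $x\in\Omega$ and height $t>0$ is the convex set
\[
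S_u(x,t)=\{y\in\Omega: u(y)<u(x)+Du(x)\cdot(y-x)+t\}.
\]
A convex set $S$ is \emph{normalized} if $B_1(0)\subset S\subset B_n(0)$.
\end{defn}

By John's lemma \cite{John}, every nonempty, bounded, open, convex set is the image of a normalized one under an invertible affine map.

\subsection{Review of the geometry of sections}
The following facts are due to Caffarelli. See \cite[Corollary 3.2.4 and Theorems 3.3.8, 3.3.10, 5.4.5]{G} or \cite[Chapter 5]{LeBook}.

\begin{thm}[Volume, regularity and size]\label{geom}
There are $\alpha_*,\mu,t_0\in(0,1]$ and $C_0\geq1$, depending only on $n,\lambda,\Lambda$, such that every section $S=S_u(x_0,r)\subset\subset\Omega$ has the following properties.
\begin{enumerate}
\item[(i)] $C_0^{-1}r^{n/2}\leq|S|\leq C_0r^{n/2}$.
\item[(ii)] If $S$ is normalized, then $|Du(x)-Du(y)|\leq C_0|x-y|^{\alpha_*}$ for $x,y\in S_u(x_0,3r/4)$.
\item[(iii)] If $S$ is normalized, $x\in S_u(x_0,r/2)$ and $t\leq t_0$, then
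$S_u(x,t)\subset S_u(x_0,3r/4)\cap B_{C_0t^\mu}(x)$.
\end{enumerate}
\end{thm}

Part (ii) is often stated with $r/2$ in place of $3r/4$. The version above follows, with the same exponent, by applying that statement to sections of small universal height.

By (i), the height of a normalized section satisfies $C^{-1}\leq r\leq C$, and we decrease $t_0$ so that always $t_0\leq r/2$. In the situation of (iii), part (ii) gives $t\leq C_0|y-x|^{1+\alpha_*}$ for all $y\in\partial S_u(x,t)$. Hence
\begin{equation}\label{inner}
B_{(t/C_0)^{1/(1+\alpha_*)}}(x)\subset S_u(x,t).
\end{equation}

\section{Logarithmic estimate and sliding paraboloids from below}\label{logsec}

This section contains the main step. We state it as an inequality valid for every positive function.

\begin{lem}[Logarithmic estimate]\label{loglem}
Assume \eqref{structure}. There is a universal $\sigma\in(0,1/8]$ with the following property. Let $S=S_u(x_0,r)\subset\subset\Omega$ be normalized and let $S'=S_u(x_0,\sigma r)$. If $v\in W^{2,n}_{\loc}(\Omega)$ is positive on $\overline S$, then
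\begin{equation}\label{logest}
\int_{S'}\log\frac{v}{\inf_{S'}v}\,dx\leq C\int_S(1+G)^n\,dx,\qquad\text{where } G=\frac{[\tr(AD^2v)]^+}{v+|Dv|}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $v$ is smooth. Indeed, the mollifications of $v$ converge uniformly on $\overline S$ and in $W^{2,n}(S)$. Since $A$ is bounded on $\overline S$, the numerators of $G$ converge in $L^n(S)$. Along a subsequence, the reciprocals of the denominators converge boundedly almost everywhere. So both sides of \eqref{logest} pass to the limit.

Subtracting an affine function from $u$, we assume $u(x_0)=0$ and $Du(x_0)=0$. Put
\[
\rho=\frac r{8n},\qquad\eta(q)=(\rho-|q|)^+,\qquad d\nu=\det D^2u\,dx .
\]
By Theorem \ref{geom} (ii) and (iii), we can fix a universal $\sigma\leq1/8$ such that $|Du|\leq\rho/2$ in $S'$. Thus $\eta(Du)\geq\rho/2$ in $S'$. Multiplying $v$ by a constant, we assume $\inf_{S'}v=v(y)=1$ with $y\in\overline{S'}$. Let $\kappa(x)$ be the least nonnegative number such that $D^2v(x)+\kappa(x)D^2u(x)\geq0$, and define on $S$ the continuous function
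\[
\Theta=v+|Dv|+\kappa .
\]

\medskip\noindent
{\bf Step 1: Sliding.} Fix an opening $a\geq a_0:=8/r$. For $|q|<\rho$, let $x$ be a minimum point in $\overline S$ of the function $z\mapsto u(z)+v(z)/a-q\cdot z$. Comparison with $y$ gives
\[
u(x)+\frac{v(x)}a\leq u(y)+\frac1a+q\cdot(x-y)<\frac r8+\frac r8+2n\rho=\frac r2 .
\]
So $x\in S_u(x_0,r/2)$ and $v(x)\leq ar/2$. As $x$ is an interior minimum, the $C^1$ map
\[
\Phi=Du+a^{-1}Dv
\]
satisfies $\Phi(x)=q$ and $D\Phi(x)\geq0$. The first relation and Theorem \ref{geom} (ii) give $|Dv(x)|\leq Ca$. The second gives $\kappa(x)\leq a$. Hence, for a universal $K$,
\begin{equation}\label{onto}
B_\rho(0)\subset\Phi(E),\qquad\text{where } E=\{x\in S:\Theta(x)\leq Ka,\ D\Phi(x)\geq0\}.
\end{equation}

\medskip\noindent
{\bf Step 2: Comparison of $\Phi$ with $Du$.} Since $D^2v+\kappa D^2u\geq0$, condition \eqref{structure} gives, almost everywhere in $S$,
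\[
\tl\,\tr\big(U(D^2v+\kappa D^2u)\big)\leq\tr\big(A(D^2v+\kappa D^2u)\big)\leq G\,(v+|Dv|)+n\tL\Lambda\kappa .
\]
Therefore $\tr((D^2u)^{-1}D^2v)\leq C(1+G)\Theta$. On $E$ the eigenvalues of $(D^2u)^{-1}D\Phi$ are nonnegative, so the arithmetic--geometric mean inequality yields
\[
\det D\Phi\leq\Big(1+C(1+G)\frac\Theta a\Big)^n\det D^2u .
\]
Also $\eta(\Phi)\leq\eta(Du)+\Theta/a$, because $\eta$ is $1$-Lipschitz. We multiply these two bounds and expand, using $\Theta/a\leq K$ and $\eta\leq\rho$. This gives
\begin{equation}\label{pointwise}
\eta(\Phi)\det D\Phi\leq\Big(\eta(Du)+C(1+G)^n\frac\Theta a\Big)\det D^2u\quad\text{a.e. on }E.
\end{equation}
It is essential that the coefficient of $\eta(Du)$ here is exactly $1$.

\medskip\noindent
{\bf Step 3: Cancellation.} The map $Du$ is injective, while $\Phi(E)$ contains $\{\eta>0\}$ by \eqref{onto}. The area formula and \eqref{pointwise} thus give
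\[
\int_S\eta(Du)\,d\nu\leq\int_{\R^n}\eta(q)\,dq\leq\int_E\eta(\Phi)\det D\Phi\,dx
\leq\int_{\{\Theta\leq Ka\}}\Big(\eta(Du)+C(1+G)^n\frac\Theta a\Big)d\nu .
\]
Subtracting the integral of $\eta(Du)$ over $\{\Theta\leq Ka\}$, we obtain
\begin{equation}\label{key}
\int_{\{\Theta>Ka\}}\eta(Du)\,d\nu\leq\frac Ca\int_{\{\Theta\leq Ka\}}(1+G)^n\,\Theta\,d\nu\qquad\text{for all }a\geq a_0 .
\end{equation}
Now integrate \eqref{key} against $da/a$ over $(a_0,\infty)$. By Tonelli's theorem,
\[
\int_S\eta(Du)\Big(\log\frac{\Theta}{Ka_0}\Big)^+d\nu\leq C\int_S(1+G)^n\,\Theta\int_{\Theta/K}^\infty\frac{da}{a^2}\,d\nu=CK\int_S(1+G)^n\,d\nu .
\]
Since $v\leq\Theta$, $Ka_0\leq C$, $\eta(Du)\geq\rho/2$ in $S'$, and $\lambda\,dx\leq d\nu\leq\Lambda\,dx$, this proves \eqref{logest}.
\end{proof}

\section{Rescaling and doubling estimate}\label{ressec}

In this section we transfer Lemma \ref{loglem} to small sections.

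\subsection{Rescaling the equation}
We recall the affine invariance used in \cite{CG,Le}. Let $Q=S_u(x,t)\subset\subset\Omega$ have inradius $\varrho$. By John's lemma, there is an affine map $Tz=Pz+z_0$ such that $\tilde Q=T^{-1}Q$ is normalized. Put $D=|\det P|^{2/n}$ and
\[
\tilde u=D^{-1}u\circ T,\quad\tilde v=v\circ T,\quad\tilde A=D\,P^{-1}(A\circ T)(P^{-1})^{\mathsf T},\quad\tilde b=D\,P^{-1}b\circ T,\quad\tilde c=D\,c\circ T .
\]
Then $\tilde u$ and $\tilde A$ satisfy \eqref{structure} with the same constants, $T^{-1}S_u(y,s)=S_{\tilde u}(T^{-1}y,s/D)$, and
\[
\tr(\tilde AD^2\tilde v)+\tilde b\cdot D\tilde v+\tilde c\tilde v=|\det P|^{2/n}\big(\tr(AD^2v)+b\cdot Dv+cv\big)\circ T .
\]
We call this procedure \emph{normalizing $Q$}. Theorem \ref{geom} (i) gives $C^{-1}t\leq D\leq Ct$. Since $T^{-1}$ maps a ball of radius $\varrho$ into $B_n(0)$, the operator norm of $P^{-1}$ is at most $n/\varrho$. Changing variables and using $1-\frac n{2p}=\frac1{1+\alpha_*}+\gamma$, we find
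\begin{equation}\label{scale}
\|\tilde b\|_{L^p(\tilde Q)}\leq C\,\frac{t^{1/(1+\alpha_*)}}{\varrho}\,t^\gamma\|b\|_{L^p(Q)},\qquad\|\tilde c\|_{L^n(\tilde Q)}\leq Ct^{1/2}\|c\|_{L^n(Q)} .
\end{equation}
In particular, if $S_u(x_0,r)\subset\subset\Omega$ is normalized, $x\in S_u(x_0,r/2)$ and $t\leq t_0$, then \eqref{inner} gives
\begin{equation}\label{scale2}
\|\tilde b\|_{L^p(\tilde Q)}+\|\tilde c\|_{L^n(\tilde Q)}\leq C\big(t^\gamma\|b\|_{L^p(Q)}+t^{1/2}\|c\|_{L^n(Q)}\big).
\end{equation}

\subsection{Density and doubling estimates}

\begin{prop}[Density and doubling]\label{dens}
Assume \eqref{structure}. Let $S_u(x_0,r)\subset\subset\Omega$ be normalized, $x\in S_u(x_0,r/2)$ and $0<t\leq t_0$. Write $Q=S_u(x,t)$, $Q'=S_u(x,\sigma t)$ and $Q''=S_u(x,\sigma t/2)$. Suppose that $v\in W^{2,n}_{\loc}(\Omega)$ is positive on $\overline Q$ and that
\[
\tr(AD^2v)+b\cdot Dv+cv\leq0\ \text{ in }Q,\qquad t^\gamma\|b\|_{L^p(Q)}+t^{1/2}\|c\|_{L^n(Q)}\leq B .
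\]
Then, for a constant $M>1$ depending only on $n,\lambda,\Lambda,\tl,\tL$ and $B$,
\begin{enumerate}
\item[(a)] $v\leq M\inf_{Q'}v$ on a subset of $Q'$ of measure greater than $|Q'|/2$;
\item[(b)] $\inf_{Q''}v\leq M\inf_{Q'}v$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize $Q$ and apply Lemma \ref{loglem} to $\tilde v$. Here $G\leq|\tilde b|+|\tilde c|$, so the right hand side of \eqref{logest} is at most $C$, by \eqref{scale2} and $p\geq n$. Also $|T^{-1}Q''|\geq C^{-1}$ by Theorem \ref{geom} (i). Ratios of volumes are affine invariant, so Chebyshev's inequality gives
\[
\big|\{v>M\inf\nolimits_{Q'}v\}\cap Q'\big|\leq\frac C{\log M}\,|Q''|<\frac12|Q''|
\]
when $M$ is large. Both assertions follow, because $Q''\subset Q'$.
\end{proof}

\section{Harnack inequality}\label{harsec}

We first deduce Theorem \ref{main} from the following local statement.

\begin{thm}[Harnack inequality near the center of a section]\label{local}
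Assume \eqref{structure}, and let $S=S_u(x_0,r)\subset\subset\Omega$ be normalized. Suppose that $v\in W^{2,n}_{\loc}(\Omega)$ is positive on $\overline S$ and solves \eqref{eq} with $f=0$ and $\|b\|_{L^p(S)}+\|c\|_{L^n(S)}\leq B$. Then
\[
v\leq Cv(x_0)\quad\text{in }S_u(x_0,\tau r),
\]
where $\tau\in(0,1)$ is universal and $C=C(n,\lambda,\Lambda,\tl,\tL,B)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_1=\min\{h,h_0\}$ and $s=h_1/h\leq1$. Take any $F>h_1^{1/2}\|f\|_{L^n(S)}$. The function $V=v+F$ is positive on $\overline S$ and solves
\[
\tr(AD^2V)+b\cdot DV+\hat cV=0\quad\text{in }S,\qquad\text{where }\hat c=\frac{cv-f}{v+F}.
\]
As $|\hat c|\leq|c|+|f|/F$, hypothesis \eqref{hyp} gives $\omega h_1^\gamma\|b\|_{L^p(S)}+h_1^{1/2}\|\hat c\|_{L^n(S)}\leq B+1$. It suffices to prove
\begin{equation}\label{goal}
V(y)\leq C^{\,s^{-1/2}}V(x)\qquad\text{for all }x,y\in S_u(x_0,h),
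\end{equation}
since \eqref{HI} then follows by letting $F\downarrow h_1^{1/2}\|f\|_{L^n(S)}$.

We normalize $S$ and keep the same letters for the rescaled objects. Now $S=S_u(x_0,r)$ is normalized and the points in \eqref{goal} range over $S_u(x_0,r/2)$. By \eqref{scale},
\[
s^\gamma\|b\|_{L^p(S)}+s^{1/2}\|\hat c\|_{L^n(S)}\leq C .
\]
For $z\in S_u(x_0,r/2)$, normalize the section $S_u(z,st_0)$. By \eqref{scale2}, the norms of the new coefficients are at most $C$. So Theorem \ref{local} gives a constant $C_1>1$ such that
\begin{equation}\label{step}
V\leq C_1V(z)\quad\text{in }S_u(z,\tau st_0).
\end{equation}

Given $x,y\in S_u(x_0,r/2)$, let $g(\xi)=u(x+\xi(y-x))$. The function $\xi+g'(\xi)$ is continuous and increasing on $[0,1]$. By Theorem \ref{geom} (ii), its total increment is at most a universal constant $C_2$. Let $N$ be the least integer greater than $C_2(\tau st_0)^{-1/2}$. Choose $0=\xi_0<\dots<\xi_N=1$ dividing this increment into $N$ equal parts, and put $z_i=x+\xi_i(y-x)\in S_u(x_0,r/2)$. By convexity,
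\[
u(z_{i+1})-u(z_i)-Du(z_i)\cdot(z_{i+1}-z_i)\leq(\xi_{i+1}-\xi_i)\big(g'(\xi_{i+1})-g'(\xi_i)\big)\leq\frac{C_2^2}{N^2}<\tau st_0 .
\]
Thus $z_{i+1}\in S_u(z_i,\tau st_0)$, and \eqref{step} yields $V(y)\leq C_1^NV(x)$. Since $N\leq Cs^{-1/2}$, this is \eqref{goal}.
\end{proof}

It remains to prove the local statement.

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{inner}, there is a universal $R\in(0,1)$ such that $B_R(x)\subset S_u(x,\sigma t_0)$ for all $x\in S_u(x_0,r/2)$. In particular, $B_R(x_0)\subset S_u(x_0,r/2)$. For $x\in B_R(x_0)$ and $0<t\leq t_0$, set
\[
m(x,t)=\inf_{S_u(x,\sigma t)}v .
\]
Since $t_0\leq 1$, Proposition \ref{dens} applies to $v$ in all the sections $S_u(x,t)$. Let $M$ be its constant and $\beta=\log_2M$.

\medskip\noindent
{\bf Step 1: Growth of the infimum.} Part (b) gives $m(x,t/2)\leq Mm(x,t)$. Moreover, $m(x,t)$ is nonincreasing in $t$, and $m(x,t_0)\leq v(x_0)$ because $x_0\in B_R(x)$. By iteration,
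\begin{equation}\label{growth}
m(x,t)\leq Mt^{-\beta}v(x_0).
\end{equation}

\medskip\noindent
{\bf Step 2: Decay of the supremum.} Let $t\leq t_1:=\min\{t_0,M^{-2}\}$ and $H=\sup_{S_u(x,t)}v$. On $\overline{S_u(x,t)}$, the function $w=(1+M^{-1})H-v$ is at least $H/M$. It solves
\[
\tr(AD^2w)+b\cdot Dw+c'w=0,\qquad\text{where } c'=-cv/w .
\]
Since $t^{1/2}|c'|\leq t^{1/2}M|c|\leq|c|$, Proposition \ref{dens} applies to $w$ with the same $B$, hence with the same $M$. The two sets given by part (a) for $v$ and $w$ must intersect. At a common point $z$,
\[
(1+M^{-1})H=v(z)+w(z)\leq Mm(x,t)+Mw(x).
\]
Inserting $w(x)=(1+M^{-1})H-v(x)$ and using \eqref{growth}, we obtain
\begin{equation}\label{decay}
v(x)\leq(1-M^{-2})\sup_{S_u(x,t)}v+Mt^{-\beta}v(x_0).
\end{equation}

\medskip\noindent
{\bf Step 3: Absorption.} Let $k=\beta/\mu$, $d(x)=R-|x-x_0|$ and $L=\sup_{B_R(x_0)}d^kv<\infty$. Fix $\delta\in(0,1)$ so small that
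\[
\delta\leq C_0t_1^\mu\qquad\text{and}\qquad\vartheta:=(1-M^{-2})(1-\delta)^{-k}<1 .
\]
For $x\in B_R(x_0)$, define $t\leq t_1$ by $C_0t^\mu=\delta d(x)$. By Theorem \ref{geom} (iii), $S_u(x,t)\subset B_{\delta d(x)}(x)$, and $d\geq(1-\delta)d(x)$ on this ball. Multiplying \eqref{decay} by $d(x)^k$ therefore gives
\[
d(x)^kv(x)\leq\vartheta L+M(C_0/\delta)^kv(x_0).
\]
Taking the supremum over $x$, we get $L\leq Cv(x_0)$. Hence $v\leq Cv(x_0)$ in $B_{R/2}(x_0)$. By Theorem \ref{geom} (iii), this ball contains $S_u(x_0,\tau r)$ for a universal $\tau$.
\end{proof}

\end{document}
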